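# A short proof that 4-prismatoids have width at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos, Stephen and Thomas proved that every normal pair of graphs in the sphere or the projective plane has width two. They deduced that every 4-dimensional prismatoid has width at most four. We give a short proof of both theorems. A counterexample would have a simple bipartite minor with $n$ vertices and $2n$ edges, which Euler's formula forbids.

## 1. Introduction

All graphs are finite. They may have loops and multiple edges unless they are called simple.

Let $G^+$ and $G^-$ be graphs embedded in a closed surface, with $G^+\cap G^-\neq\emptyset$. They form a *normal pair* if:

1. every common point is interior to an edge of $G^+$ and to an edge of $G^-$;
2. each edge of $G^+$ meets each edge of $G^-$ at most once;
3. all intersections are transversal.

Their *overlay* is the graph $G^+\cup G^-$, with the common points added as vertices. The *width* of the pair is the least distance in the overlay from a vertex of $G^+$ to a vertex of $G^-$.

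A *prismatoid* is a polytope whose vertices all lie in two parallel facets, called its *bases*. Two facets are *adjacent* if they share a ridge, and this relation defines the *dual graph*. The *width* of a prismatoid is the distance between its bases in the dual graph.

The following two theorems are due to Santos, Stephen and Thomas [SST].

**Theorem 1.** *Every normal pair of graphs in the sphere or the projective plane has width two.*

**Theorem 2.** *Every 4-dimensional prismatoid has width at most four.*

Santos's counterexample to the Hirsch conjecture [S1] starts from a 5-dimensional prismatoid of width six. Theorem 2 shows that there is no analogous starting point in dimension four. In dimension five the width is unbounded [MSW].

### Previous proofs

I know of two earlier arguments.

- **Descent on loops** (Santos [S2]; also [SST, §3]). This proves Theorem 1 in full. One passes to an orientable cover and defines "well-formed" loops by a rule for turning left and right. A counterexample is shown to contain such a loop. An infinite descent, with a case analysis for splicing paths, then shows that no such loop bounds a disc.

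- **Discharging** (Stephen and Thomas [ST]; also [SST, §4]). The Euler characteristic is distributed over the faces of the overlay. Each vertex of $G^\pm$ is charged to certain selected faces, and the faces are checked case by case. This gives Theorem 2. It gives Theorem 1 only for *strongly normal* pairs, in which an edge of either graph meets each open face of the other in at most one component.

### What is new

The contribution of this note is a simpler proof of Theorem 1 at full strength. It consists of one construction (trim, cut, contract), which reduces the theorem to the textbook edge bound for bipartite graphs. It needs no orientation, covering space, descent or discharging, and it never examines a face of the overlay. The sphere and the projective plane are treated together. Condition 3 is not used, so Theorem 1 also holds when edges are allowed to touch.

The same construction applies directly to the dual graph of a prismatoid. This gives Theorem 2 without normal fans and without any general position assumption.

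Two ingredients are borrowed. Trimming amounts to passing to the "deep" subgraph of [S2, SST]. Contracting curves to points is the standard way to see that a contact graph of curves is planar; see [FOP, H, FO] for such graphs and [CS, §3.1] for the contraction. The new step is to cut a counterexample into a two-coloured contact system in which *every* end of every curve makes a contact. That gives too many contacts.

### The standard facts used

Contracting a non-loop edge preserves embeddability in a surface. Apart from this, the only topological input is the following familiar consequence of Euler's formula (see [MT] for background).

**Euler's bound.** *A simple bipartite graph with $n\geq1$ vertices that embeds in the sphere or the projective plane has fewer than $2n$ edges.*

We recall the usual proof. It suffices to treat a connected graph with $m\geq2$ edges. Let it have $f$ faces. Every facial walk has length at least four, so $4f\leq 2m$. Euler's formula gives $n-m+f\geq\chi$ whether or not the faces are discs, where $\chi\in\{1,2\}$ is the Euler characteristic of the surface. Hence $n-m/2\geq\chi>0$.

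## 2. Proof of Theorem 1

A path has no repeated vertices and may consist of a single vertex. Its *interior* is what remains when its end vertices and their incident edges are deleted.

**Corner Lemma.** *In a graph embedded in the sphere or the projective plane, take a family of vertex-disjoint red paths and a family of vertex-disjoint blue paths. Suppose that each red path shares at most one vertex with each blue path, and call the shared vertices crossings. If there is a crossing, then there is a **corner**: a crossing that is the first or last crossing on its red path, and also the first or last crossing on its blue path.*

*Proof.* Suppose there is no corner. Subdivide every edge once, so that no two crossings are adjacent. This creates no new crossing, since a red and a blue path share no edge. The set of crossings stays fixed from now on.

**Trim.** Discard the paths with fewer than two crossings. Shorten each remaining path to the part from its first crossing to its last. Since there is no corner, every crossing is still interior to at least one path.

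**Cut.** At each crossing that is interior to both of its paths, cut the blue path into two paths ending there. Call the resulting red and blue paths *pieces*, and let $n\geq1$ be their number. Every crossing is now interior to exactly one piece, and the interiors of the pieces are nonempty and pairwise disjoint. The two ends of a piece are crossings, and pieces of the same colour meet only at their ends. So each end of each piece is interior to a piece of the other colour.

**Contract.** In the union of the pieces, contract the interior of each piece to a single vertex. Exactly the first and last edges of each piece survive. We obtain an embedded graph with $n$ vertices and $2n$ edges, one edge for each end of each piece.

This graph is bipartite, because each edge joins a red piece to a blue piece. It is also simple: a red and a blue piece share at most one vertex, and that vertex is an end of only one of them, so it yields only one edge between them. This contradicts Euler's bound. ∎

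*Proof of Theorem 1.* On each edge of $G^+$ that meets $G^-$, the intersection points, taken in order, form a path in the overlay. Colour these paths red. They are disjoint because they lie in the interiors of different edges of $G^+$. Define blue paths from $G^-$ in the same way.

By condition 2 the Corner Lemma applies, so there is a corner. In the overlay, a corner is adjacent to a vertex of $G^+$ and to a vertex of $G^-$. So the width is at most two. By condition 1, no vertex of either graph lies on the other, so the width is at least two. ∎

## 3. Proof of Theorem 2

We use only basic facts about faces of polytopes [Z]. The slice between the bases and the ring of facets around an edge, both used below, also appear in [S1] and [ST] respectively.

Let $Q$ be a 4-dimensional prismatoid with bases $Q^+$ and $Q^-$. Call the other facets *lateral*. For a lateral facet $F$, put $F^\pm=F\cap Q^\pm$. Then $F=\operatorname{conv}(F^+\cup F^-)$, and each of $F^+$ and $F^-$ is a vertex, an edge or a polygon. The facet $F$ is adjacent to $Q^\pm$ exactly when $F^\pm$ is a polygon.

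**The graph.** Let $H$ be the dual graph of $Q$ with the two bases deleted. The hyperplane midway between the bases meets $Q$ in a 3-polytope $M$, whose facets are the slices of the lateral facets. A ridge shared by two lateral facets lies in neither base, so its slice is an edge of $M$. Thus $H$ is a subgraph of the dual graph of $M$, and it embeds in the sphere.

**The paths.** Let $e$ be an edge of $Q^+$. The facets of $Q$ containing $e$ form a cycle in the dual graph, namely the boundary of the 2-face dual to $e$. This cycle contains $Q^+$ but not $Q^-$. The two neighbours of $Q^+$ on the cycle meet $Q^+$ in the two polygons of $Q^+$ that contain $e$. The other lateral facets on the cycle are exactly those with $F^+=e$. If there are any, they form a path in $H$ whose ends are at distance exactly two from $Q^+$ in the dual graph. Call it the red path of $e$.

Define the blue path of an edge $e'$ of $Q^-$ in the same way. Paths of the same colour are disjoint, since $F$ determines $F^+$ and $F^-$. The red path of $e$ and the blue path of $e'$ can share only the facet $\operatorname{conv}(e\cup e')$.

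If a lateral facet $F$ is adjacent to neither base, then $F^+$ and $F^-$ have at most two vertices each. Since $F$ has at least four vertices, both are edges, so $F$ is a crossing.

**The conclusion.** We may assume that the width is at least four. Then every facet at distance exactly two from a base is lateral and adjacent to neither base, so it is a crossing. In particular, crossings exist, and the ends of all red and blue paths are crossings.

The Corner Lemma therefore gives a facet that is an end of a red path and an end of a blue path. This facet is at distance two from each base, so the width is at most four. ∎
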